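# Limits of the ratchet effect in dc SQUIDs and parallel interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze how different the two critical currents $I_\pm$ of a SQUID ratchet can be. For a dc SQUID with two sinusoidal junctions and arbitrary nonnegative arm inductances we prove $I_+\le 3I_-$, so the diode efficiency is at most 50%. Exactly one design attains this limit, and we determine it. For $N$ parallel arms that are not diodes themselves, the ratio $I_+/I_-$ has been proposed never to exceed $2N-1$. We prove that it can reach $\exp(c\sqrt N)$, using either one junction and one inductor or two junctions in each arm.

---

A periodic potential without reflection symmetry can turn an unbiased drive into directed motion [1]. In the overdamped limit the basic measure of this ratchet effect is the ratio of the two depinning forces. For a Josephson circuit these forces are the critical currents $I_+$ and $I_-$, and the asymmetry is usually quoted as the diode efficiency $\eta=(I_+-I_-)/(I_++I_-)$.

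Asymmetric interferometers have long been known to have unequal critical currents [2]. Zapata et al. [3] proposed a ratchet based on a SQUID with three junctions. Weiss et al. [4] showed that two junctions suffice if the critical currents or the arm inductances differ. They gave a design rule for a large effect but did not determine how large it can be. Inductive SQUIDs have since been studied as diodes [5], and $\eta\le1/3$ is known for a current-phase relation with two harmonics [6].

Souto, Leijnse and Schrade [7] considered $N$ reciprocal junctions in parallel. From a geometrical argument with idealized current-phase relations they proposed the bound $\eta\le(N-1)/N$, that is, $I_+/I_-\le2N-1$. Gibbons et al. [8] use this bound as a benchmark. By Monte Carlo search they found $\eta=50\%$ for two arms containing three junctions, and 63% for three arms. Haenel and Can [9] and Bozkurt et al. [10] approach $\eta=1$ by Fourier synthesis in large arrays. The latter report 92% with 78 arms of two junctions each.

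Here we prove the proposed bound for the dc SQUID and show that two ordinary junctions already attain it. We then show that it fails for large $N$, by more than any power of $N$. All arguments are analytic.

Let arm $k$ consist of a junction with critical current $I_k>0$ in series with an inductance $L_k\ge0$, and put $b_k=2\pi L_kI_k/\Phi_0$. We call this an arm of type (L). The applied fluxes set phase offsets $\theta_k$. If $\varphi$ is the phase across the device and $\delta_k$ are the junction phases, a static state satisfies

$$
F_k(\delta_k)\equiv\varphi-\theta_k \pmod{2\pi},\qquad F_k(\delta)=\delta+b_k\sin\delta,\qquad I=\sum_k I_k\sin\delta_k . \tag{1}
$$

We define $I_+=\max I$ and $I_-=-\min I$ over all static states and exclude the trivial case $I_+=I_-=0$. Reversing the fluxes exchanges $I_+$ and $I_-$.

For $N=2$, Eq. (1) describes the stationary points of the potential of Ref. [4]. In the notation used there,

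$$
I_{1,2}=\tfrac12(1\mp\alpha_I)I_c,\qquad L_{1,2}I_c/\Phi_0=\tfrac12\beta_L\pm\alpha_L,\qquad \theta_2-\theta_1=-2\pi f_a .
$$

Thus $L_{1,2}\ge0$ means $|\alpha_L|\le\beta_L/2$. Stronger self-fields require a mutual inductance to the bias line. Such feedback allows nearly ideal diodes [11] and is not considered here.

We also treat arms of type (S), which carry the current

$$
\frac{I_k\sin\psi}{|1+r_ke^{i\psi}|},\qquad \psi=\varphi-\theta_k,\quad 0<r_k<1 . \tag{2}
$$

This describes two tunnel junctions in series in their lowest state, or a short junction of transparency $4r_k/(1+r_k)^2$ [10].

**Result 1.** *Every SQUID with two arms of type (L) satisfies*

$$
I_+\le 3I_- . \tag{3}
$$

*Let $\xi$ be the unique root of $\tan\xi-\sin\xi=2\xi$ in $(0,\pi/2)$, and let $b=\xi/\sin\xi$. Up to exchange of the arms, equality holds if and only if*

$$
b_1=b,\quad b_2=0,\quad I_2\cos\gamma=\frac{I_1}{1+b},\quad I_2\sin\gamma=\frac{I_1\sin\xi}{2},\quad \theta_2-\theta_1\equiv\pi-\gamma , \tag{4}
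$$

*where the third and fourth equations determine $I_2/I_1$ and $\gamma\in(0,\pi/2)$.*

The values are $\xi\approx1.297$, $b\approx1.347$, $\gamma\approx0.846$ and $I_2/I_1\approx0.643$. They correspond to $\alpha_I\approx-0.217$, $\beta_L=2\alpha_L\approx0.352$ and $f_a\approx-0.365$, and they give $I_+\approx0.88\,I_c$. The proofs do not use these decimals.

**Result 2.** *There is a constant $c>0$ such that, for every sufficiently large $N$, some interferometer with at most $N$ arms has*

$$
I_+/I_-\ge\exp(c\sqrt N). \tag{5}
$$

*The arms can all be chosen of type (L) with $b_k<1$, or all of type (S).*

Every arm in Result 2 has an odd, single-valued current-phase relation, so no trapped flux is involved.

We first relate $I_\pm$ to voltage rectification for arms of type (L). Shunt junction $k$ by a resistance $R_k$, neglect capacitance and noise, and let at most one $L_k$ vanish. The arm currents $i_k=I_k\sin\delta_k+\Phi_0\dot\delta_k/(2\pi R_k)$ obey $\varphi-\theta_k=\delta_k+2\pi L_ki_k/\Phi_0$ and $\sum_k i_k=I(t)$. After elimination of $\varphi$, each $\dot\delta_k$ is nondecreasing in $I$ and in the other phases. Ordered solutions therefore stay ordered, which is the no-passing rule [12]. While $I(t)\le I_+$, the static state with current $I_+$ and its $2\pi$ translates are upper barriers for the phases. Likewise there are lower barriers while $I(t)\ge-I_-$.

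Now take $I(t)=I_{ac}\sin\omega t$ and $I_-<I_+$. At every frequency, the mean voltage vanishes for $I_{ac}\le I_-$ and cannot be positive for $I_{ac}\le I_+$. For $I_-<I_{ac}\le I_+$ it is strictly negative when $\omega$ is small. Indeed, at a constant bias $I_0<-I_-$ there is no static state, and the inductances keep the differences $\delta_j-\delta_k$ bounded. The gradient of the tilted potential is then bounded away from zero, so the phases run to $-\infty$. If $I(t)$ stays below $I_0$ long enough, the phases drop by at least one barrier in each period. Thus $I_+/I_-$ measures the amplitude range of half-wave rectification.

We now prove Eq. (3), starting with two properties of a single arm. For $0\le\psi\le\pi$, let $x_k(\psi)$ be the smallest nonnegative solution of $F_k(x)=\psi$. It increases strictly with $\psi$ and satisfies $x_k(\psi)\le\psi$. Put $g_k(\psi)=I_k\sin x_k(\psi)$, and let $0\le\gamma\le\pi/2$.

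(a) *We have $g_k(\gamma)\le g_k(\pi-\gamma)$, with strict inequality if $b_k>0$ and $0<\gamma<\pi/2$.*

This follows from $x_k(\gamma)\le x_k(\pi-\gamma)\le\pi-\gamma\le\pi-x_k(\gamma)$. In the stated case the first and last inequalities are strict.

(b) *For every real $y$ there is a $y'$ with*

$$
F_k(y)+F_k(y')=2\gamma,\qquad I_k(\sin y+\sin y')\le2g_k(\gamma).
$$

*For $\gamma>0$, the inequality is strict unless $y\equiv x_k(\gamma)$ modulo $2\pi$.*

Since $F_k$ is odd and unbounded, the first equation has a solution $y'\ge-y$. Put $d=(y+y')/2\ge0$, $x=x_k(\gamma)$ and

$$
s=\tfrac12(\sin y+\sin y')=\sin d\,\cos\tfrac12(y-y').
$$

Then $d+b_ks=\gamma=x+b_k\sin x$. If $s\ge\sin x$, this gives $d\le x\le\pi/2$, and hence $s\le\sin d\le\sin x$. So $s\le\sin x$ always. For $\gamma>0$, equality forces $d=x$ and $\cos\frac12(y-y')=1$, that is, $y\equiv x$.

Set $\theta_1=0$ and $\theta_2=\theta$. Exchanging the arms reverses $\theta$, so we may assume $-\theta\equiv\gamma\pmod\pi$ with $0\le\gamma\le\pi/2$. Arm 1 carries no current at $\delta_1=0$ and $\delta_1=\pi$, where $\varphi=0$ and $\varphi=\pi$. For one of these choices $\varphi-\theta\equiv-(\pi-\gamma)$, and we can take $\delta_2=-x_2(\pi-\gamma)$. We call this the reference state. It shows that

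$$
I_-\ge g_2(\pi-\gamma). \tag{6}
$$

Let $(\delta_1,\delta_2)$ be a state with current $I_+$ and phase $\varphi$, and apply (b) to $y=\delta_2$. Because $2\gamma\equiv-2\theta\pmod{2\pi}$, the pair $(-\delta_1,y')$ is a static state with phase $-\varphi$. Its current is at least $-I_-$. Arm 1 cancels in the sum of the two currents, so

$$
I_+-I_-\le I_2(\sin\delta_2+\sin y')\le2g_2(\gamma)\le2g_2(\pi-\gamma)\le2I_- . \tag{7}
$$

This is Eq. (3).

Next suppose that equality holds, and write $m=I_->0$. Then $g_2(\gamma)=g_2(\pi-\gamma)=m$, so $\gamma>0$ and the reference state minimizes $I$. By (b), the maximizing state has $\delta_2\equiv x_2(\gamma)$. Its phase therefore differs by $\pi$ from that of the reference state, and $I_1\sin\delta_1=2m$. We may take $\delta_1\in(0,\pi)$, and $F_1(\delta_1)$ is then a positive multiple of $\pi$.

At the reference phase, which is $0$ or $\pi$, arm 1 can have no state with nonzero current. Otherwise the symmetry $\delta_1\to-\delta_1$ would give a state with $I<-m$. If $F_1(\delta_1)\ge2\pi$, then $F_1$ takes both values $\pi$ and $2\pi$ on $(0,\pi)$, which is thus impossible. Hence $F_1(\delta_1)=\pi$, the reference state has $\delta_1=0$, and $\theta\equiv\pi-\gamma$. Writing the maximizing phase as $\delta_1=\pi-\xi$, we have $\xi=b_1\sin\xi$.

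Any extremum of $I$ under the constraint (1) satisfies the Lagrange condition

$$
I_1\cos\delta_1\,(1+b_2\cos\delta_2)+I_2\cos\delta_2\,(1+b_1\cos\delta_1)=0 . \tag{8}
$$

If $b_2>0$, then (a) forces $\gamma=\pi/2$. Both cosines are then positive in the reference state, contradicting Eq. (8). Hence $b_2=0$ and $m=I_2\sin\gamma=\frac12I_1\sin\xi$.

In the reference state, Eq. (8) now gives $I_2\cos\gamma=I_1/(1+b_1)$. In the maximizing state it gives

$$
\cos\xi=\frac1{1+2b_1}. \tag{9}
$$

Together with $\xi=b_1\sin\xi$, this is $\tan\xi-\sin\xi-2\xi=0$. The left side is strictly convex on $(0,\pi/2)$, starts from zero with negative slope, and diverges. It therefore has exactly one root, and the conditions (4) are necessary. Note that $1<b<\pi/2$.

To show that they are sufficient, put $I_1=1$, $m=\frac12\sin\xi$ and $F(\delta)=\delta+b\sin\delta$. The static states of the design (4) carry the current

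$$
I(\delta)=\sin\delta-\frac{\sin F(\delta)}{1+b}-m\cos F(\delta).
$$

Since $I(0)=-m$ and $I(\pi-\xi)=3m$, it suffices to prove $I\ge-m$ everywhere. For $0\le\delta\le\pi$ this follows from $\sin F\le(1+b)\sin\delta$. For negative arguments we need

$$
P:=I(-\delta)+m=m(1-\cos F)+\frac{\sin F}{1+b}-\sin\delta\ge0,\qquad 0\le\delta\le\pi .
$$

The function $F$ has its maximum, which is below $2\pi$, at $\delta_f=\arccos(-1/b)$. By Eq. (9), $\pi/2<\pi-\xi<\delta_f$. Each $\delta>\delta_f$ has a partner in $[\pi-\xi,\delta_f]$ with the same $F$ and a larger sine. We may therefore restrict to $\delta<\delta_f$ and use $\varphi=F(\delta)$ as the variable. Differentiation gives

$$
P''+P=m-q,\qquad q=\sin\delta\,\bigl[1-(1+b\cos\delta)^{-3}\bigr].
$$

Moreover $P=P'=0$ at $\varphi=0$ and, by Eq. (9), at $\varphi=\pi$.

For $\delta\ge\pi/2$ we have $q\le0$. On $(0,\pi/2)$ both factors of $q$ are positive and concave in $\delta$, so $q$ is log-concave. Hence $m-q$ is negative on at most one subinterval of $0<\varphi<\pi$.

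The function $Y=P'\sin\varphi-P\cos\varphi$ vanishes at $0$ and $\pi$ and obeys $Y'=(m-q)\sin\varphi$. It rises, falls and rises again, so it is first nonnegative and then nonpositive. Now $(P/\sin\varphi)'=Y/\sin^2\varphi$, and $P/\sin\varphi$ tends to zero at both ends. Thus $P\ge0$ on $[0,\pi]$. For $\varphi>\pi$ we have $P=\int_\pi^\varphi\sin(\varphi-\psi)(m-q)\,d\psi\ge0$. This completes the proof of Result 1.

The bound (3) also holds if one or both arms are of type (S). With $R=|1+re^{i\psi}|$, the current (2) is proportional to $g=-R'$, and direct differentiation gives

$$
R''=-\frac R4+\frac{(1-r^2)^2}{4R^3}. \tag{10}
$$

Since $R$ decreases on $[0,\pi]$, property (a) holds and $g$ is concave there. Property (b) now reads $g(\gamma+s)+g(\gamma-s)\le2g(\gamma)$ for $0\le s\le\pi$. For $s\le\gamma$ this is concavity. For $\gamma<s\le\pi-\gamma$ it follows from $g(s+\gamma)-g(s-\gamma)\le g(2\gamma)\le2g(\gamma)$. For larger $s$ both terms are nonpositive. Equations (6) and (7) then apply unchanged. In particular, the two-arm design of Ref. [8], which is a limit of such devices, is optimal.

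We turn to Result 2. The difference of two nearly identical arms would be an excellent diode, but an arm cannot have negative strength. Bozkurt et al. [10] remove negative strengths by adding a constant to all arms of an equally spaced array. We instead simulate one negative arm by positive arms that cluster geometrically near a single phase. This clustering is modeled on Newman's rational approximation of $|x|$ [13].

Label an arm by a point $z=re^{i\theta}$ of the open unit disk, with $|\theta|\le\pi$, and define

$$
\begin{aligned}
\text{(L)}\quad&u(\varphi;z)=-r\sin E=\varphi-\theta-E,\qquad E-r\sin E=\varphi-\theta,\\
\text{(S)}\quad&u(\varphi;z)=-\partial_\varphi|e^{i\varphi}-z| .
\end{aligned}
$$

For $z\ne0$, any positive multiple of $u$ is the current of an arm of that type with offset $\theta-\pi$. In case (L) it has $b_k=r$ and $\delta_k=E+\pi$. In both cases $u$ is smooth in $z$, has zero mean in $\varphi$, and vanishes at $z=0$.

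Put $\kappa=3/2$ for (L) and $\kappa=1$ for (S). Fix $0<\epsilon\le1/4$, and let

$$
\sigma=\epsilon^\kappa,\qquad z_0=1-\epsilon,\qquad \Omega=\{z:\ r\le1-\epsilon/2,\ \ |\theta|\le100(1-r)^\kappa\}.
$$

The set $\Omega$ contains the disk $r\le7/8$. Below, $C$ and $c_0$ denote positive absolute constants. The proof has four steps.

(i) *The function $T(\varphi)=u(\varphi-\sigma;z_0)-u(\varphi;z_0)$ satisfies*

$$
T\ge-\sigma/2\ \ \text{everywhere},\qquad T(\sigma)\ge\frac{\sigma}{4\epsilon}. \tag{11}
$$

The first inequality follows from $\partial_\varphi u\le1/2$. For (L), $\partial_\varphi u=1-1/D$ with $D=1-r\cos E\le2$. For (S), use Eq. (10) and $R\le2$.

For the second inequality, note that $T(\sigma)=-u(\sigma;z_0)$. For (L), $\sigma=E-r\sin E\le\epsilon E+E^3/6$ gives $E\ge\sqrt\epsilon/2$, so $T(\sigma)=E-\sigma\ge\sqrt\epsilon/4$. For (S), $T(\sigma)\ge(1-\epsilon)\sin\epsilon/(2\epsilon)\ge1/4$.

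(ii) *There is $W=\epsilon^{-C}$ with the following property. For any $K$ phases $\varphi_1,\dots,\varphi_K$ there are points $z_1,\dots,z_{K+1}\in\Omega$ and weights $w_k\ge0$ with sum $W$ such that*

$$
Q(\varphi)=u(\varphi;z_0)+\sum_{k=1}^{K+1}w_k\,u(\varphi;z_k) \tag{12}
$$

*vanishes at all $K$ phases.*

The reason is that, at fixed $\varphi$, the current $U(z)=u(\varphi;z)$ solves an elliptic equation in the arm parameter $z$:

$$
\text{(L)}\quad(\nabla^2-\partial_\theta^2)U=0,\qquad\qquad
\text{(S)}\quad\nabla^2v=\frac{3v}{(1-r^2)^2},\quad v=\frac{U}{\sqrt{1-r^2}} . \tag{13}
$$

For (L), implicit differentiation gives $\partial_\theta^2u=r\sin E/D^3$ and $(r\partial_r)^2u=-(1-r^2)\,r\sin E/D^3$. This is the Bessel equation behind the classical solution of Kepler's equation [14]. For (S), the function $R=|e^{i\varphi}-z|$ obeys $\nabla^2R=1/R$ and $z\cdot\nabla R=(R^2-1+r^2)/(2R)$, with $z$ viewed as a plane vector. These identities give Eq. (13) for $U=R$, and hence for $u=-\partial_\varphi R$.

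Each equation has a solution $p\ge1$ with $p(0)=1$. For (L) take $p=1$. For (S) take the average of $|e^{i\varphi}-z|$ over $\varphi$.

We use Harnack's inequality [15] in the following form. Consider a uniformly elliptic linear equation on a domain, with bounded coefficients and Lipschitz leading coefficients. Every nonnegative solution satisfies $\sup\le C\inf$ on a compact subset, where the constant depends only on the two sets and the coefficient bounds.

For $\epsilon\le d\le1/4$, the box $|1-r-d|\le d/2$, $|\theta|\le(d/2)^\kappa$ lies in $\Omega$. Rescale it to a fixed square, and put $h=d/2$. After multiplication by $h^2$, the equations have the following leading coefficients:

- For (L), written as $(r\partial_r)^2U+(1-r^2)\partial_\theta^2U=0$, they are $r^2$ and $(1-r^2)/h$.
- For (S) they are $1$ and $r^{-2}$.

These are bounded above and below and are Lipschitz, uniformly in $d$. The remaining coefficients are uniformly bounded.

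A nonnegative solution thus grows by at most a fixed factor from $z=1-5d/4$ to $z=1-d$. Chain $O(\ln(1/\epsilon))$ such steps, and apply the inequality once more in the disk $r<7/8$. In case (S) we work with $v$ and use $\sqrt{1-r^2}\le1$. Every solution $V$ that is nonnegative on $\Omega$ then satisfies

$$
V(z_0)\le W\,V(0),\qquad W=\epsilon^{-C}. \tag{14}
$$

Let $\mathbf u(z)\in\mathbb R^K$ be the vector of the values $u(\varphi_j;z)$. We claim that $-\mathbf u(z_0)/W$ lies in the convex hull of the compact set $\mathbf u(\Omega)$. If it does not, some linear combination $U(z)$ of the components satisfies

$$
-U(z_0)>WM,\qquad M=\max_\Omega U\ge U(0)=0 .
$$

Then $V=Mp-U$ is a solution that is nonnegative on $\Omega$, with $V(0)=M$ and $V(z_0)>WM$. This contradicts Eq. (14) and proves the claim. By Carathéodory's theorem, any point of a convex hull in $\mathbb R^K$ is a convex combination of at most $K+1$ points of the set. This proves (ii).

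(iii) *For $z\in\Omega$ and $\varphi_0\in[-\pi,\pi]$, the function $u(\cdot;z)$ is holomorphic, with $|u|\le3$, on the disk*

$$
|\varphi-\varphi_0|\le\rho(\varphi_0):=c_0(|\varphi_0|+\sigma).
$$

Let $\Delta$ be the distance from $\varphi_0$ to $\theta$ modulo $2\pi$. On $\Omega$ we have $|\varphi_0|+\sigma\le\Delta+103(1-r)^\kappa$. It therefore suffices to find a radius that exceeds fixed multiples of both $\Delta$ and $(1-r)^\kappa$.

For (L), let $E_0\in[-\pi,\pi]$ correspond to $\varphi_0$ modulo $2\pi$, and put $D=1-r\cos E_0$. Then $r^2\sin^2E_0\le2D$. For complex $E$ with $|E-E_0|\le a:=\sqrt D/4$ we obtain

$$
|1-r\cos E-D|\le\cosh a-1+\sqrt{2D}\,\sinh a\le D/2 .
$$

By the contraction principle, Kepler's equation has a holomorphic solution for $|\varphi-\varphi_0|\le D^{3/2}/8$, and there $|u|\le\cosh a<3$. This radius is large enough. Indeed, $D\ge1-r$ and $D\ge E_0^2/\pi^2$, so that $\Delta\le|E_0|D\le\pi D^{3/2}$.

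For (S), write $R^2=(1-ze^{-i\varphi})(1-\bar ze^{i\varphi})$, and put $R_0=R(\varphi_0)\ge\max(1-r,\Delta/\pi)$. For $|\varphi-\varphi_0|\le R_0/4$ each factor changes by at most $R_0/2$. Hence $R$ is holomorphic there, with $|R|\ge R_0/2$. The difference of the two factors is $2ir\sin(\varphi-\theta)$, so $|u|=|r\sin(\varphi-\theta)/R|\le3$.

(iv) *With $K\le C\ln^2(1/\epsilon)$ suitably chosen phases, $|Q|\le\sigma/2$ on the whole real axis.*

Take $c_0<1$. Divide $[-\pi,\pi]$ into successive intervals of length $\rho(\varphi_0)/4$, where $\varphi_0$ is the left endpoint and the last interval may be shorter. The lengths change geometrically on either side of zero, so there are $J\le C\ln(1/\epsilon)$ intervals. Choose $n$ distinct phases in each interval and apply (ii) with $K=nJ$.

Fix one interval, and let $\Pi$ be the monic polynomial whose roots are its $n$ phases. By (iii), $Q/\Pi$ is holomorphic on the disk of radius $\rho$, where $|Q|\le3(W+1)$. We have $|\Pi|\ge(3\rho/4)^n$ on the boundary circle and $|\Pi|\le(\rho/4)^n$ on the interval. The maximum principle gives

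$$
|Q|\le3(W+1)\,3^{-n}
$$

on the interval. Since $W=\epsilon^{-C}$, some $n\le C\ln(1/\epsilon)$ makes this at most $\sigma/2$, which proves (iv).

Finally, connect in parallel the arm $z_0e^{i\sigma}$ with weight 1 and the arms $z_k$ with weights $w_k$. The total current is

$$
I(\varphi)=u(\varphi-\sigma;z_0)+\sum_kw_k\,u(\varphi;z_k)=T(\varphi)+Q(\varphi).
$$

By Eq. (11) and step (iv), $I_-\le\sigma$ and $I_+\ge\sigma/(4\epsilon)-\sigma/2\ge\sigma/(8\epsilon)$. Also $I_->0$, because $I$ has zero mean. We have thus obtained

$$
I_+/I_-\ge\frac1{8\epsilon}\qquad\text{with at most}\quad K+2\le C\ln^2(1/\epsilon)\ \text{ arms.}
$$

Choosing $\epsilon=\exp(-\sqrt{N/C})$ proves Result 2.

The large ratio relies on cancellation between strong arms, and this cost cannot be avoided. For arms of type (L) with $b_k<1$ we have $dI/d\varphi\le I_c:=\sum_kI_k$. The nonnegative function $I+I_-$ has integral $2\pi I_-$ over a period, and its rise from $0$ to $I_++I_-$ contributes at least $(I_++I_-)^2/(2I_c)$. Hence $I_c/I_+\ge I_+/(4\pi I_-)$. In our construction $I_c\le W+1$, so $I_c/I_+$ is at most a fixed power of the target ratio $1/(8\epsilon)$.

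In conclusion, the critical currents of a dc SQUID with nonnegative arm inductances differ by at most a factor of three. The unique optimum, Eq. (4), needs only two sinusoidal junctions and one inductor, and it retains 88% of the total critical current in the forward direction. For many arms the proposed limit $2N-1$ is false: a ratio $\mathcal R$ can be reached with $O(\ln^2\mathcal R)$ arms, where that limit would require at least $(\mathcal R+1)/2$. Result 2 is an asymptotic existence statement in which the strength of each arm can be chosen freely. We have not evaluated the constant $c$ or found the smallest $N$ for which $2N-1$ is exceeded. Whether the exponent $\sqrt N$ is optimal also remains open.
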